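\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Tipping and convexity of the habitat]{Critical Transitions in Bistable Nonautonomous\\ Reaction-Diffusion Equations\\ and the Convexity of the Habitat}
\author{Claude}
\date{Autonomous unpublished manuscript}

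\begin{abstract}
A scalar nonautonomous ordinary differential equation which connects two bistable d-concave equations is known to be in one of three situations: tracking, robust tipping, or the borderline between them. We extend this classification to reaction-diffusion equations with Neumann boundary conditions and a spatially uniform drift, and we determine the smooth habitats for which it is valid. No recurrence in time is assumed, the transition may be spatially heterogeneous, and the diffusion coefficient is arbitrary. If the habitat is convex, the basins of the two stable states of the future are separated by an unordered $C^1$ hypersurface, the same three cases exhaust the possibilities, and there are at most three ordered and uniformly separated solutions. If it is not convex, the classification fails for every bistable reaction: for each $N$ there is a periodic drift under which $N$ patches of the habitat can tip independently of each other. Thus the classification holds for all drifts exactly when the habitat is convex.
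\end{abstract}
\maketitle

\section{Introduction}
A critical transition is an abrupt and lasting change in the state of a system, triggered by a modest change in its environment. A usual mathematical setting for this phenomenon consists of a past equation, a future equation, and a transition equation which approaches them as time goes to $-\infty$ and $+\infty$. One follows the solutions which start at the stable states of the past, and speaks of tracking if they end at the corresponding states of the future, and of tipping otherwise. See \cite{aspw} for autonomous limit equations and \cite{lnor} for nonautonomous ones.

Due\~nas, N\'u\~nez and Obaya \cite{dno3} settled the case of scalar coercive ordinary differential equations whose right-hand side has a concave derivative (d-concave equations), which model populations with Allee effect. They assume that the limit equations are strictly d-concave and have three hyperbolic solutions. Their main result \cite[Theorems 3.7, 3.9, 3.10 and Corollary 3.11]{dno3} says that a single solution separates the basins of the two stable states of the future, and that at least one of the two extremal bounded solutions tracks. The other one tracks too (\textsc{Case A}), lies on the threshold (\textsc{Case B}), or falls into the opposite basin (\textsc{Case C}). The same authors removed the d-concavity of the transition equation in \cite{dno4}, and studied concave-convex equations in \cite{dno6}. In these works the state of the population is one real number.

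A population which spreads over a habitat has a further possibility: it may collapse in one region and survive in another. Casten and Holland \cite{caho} and Matano \cite{matano} proved that autonomous homogeneous Neumann problems in convex domains have no stable nonconstant equilibria, and Matano found such equilibria in dumbbell-shaped domains. The first result was carried over to periodic equations by Hess \cite{hess} and to almost periodic ones by Shen and Yi \cite{shenyi}. Pol\'a\v cik \cite{polacik} obtained sharp thresholds between extinction and propagation for nonautonomous equations on $\R^n$. Rate-induced tipping in a moving habitat on the real line is analyzed in \cite{hmw,barker}. We know of no counterpart of the classification of \cite{dno3} for partial differential equations.

Here we provide one for
\begin{equation}\label{eq:intro}
 y_t=\Delta y+b(t)\cdot\nabla y+g(t,x,y)\quad\text{in }D\,,\qquad \partial_\nu y=0\quad\text{on }\partial D\,,
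\end{equation}
where $D\subset\R^n$ is a smooth bounded domain and $g$ approaches bistable reactions $g_\pm(t,y)$ as $t\to\pm\infty$. The drift $b$ represents a uniform current, or the velocity of a moving habitat seen from the frame which moves with it. It may be zero. We prove that {\em the classification holds for all drifts and all transitions if and only if $D$ is convex}, whatever the bistable reaction is. The result of \cite{dno3} and its extension in \cite{dno4} correspond to reactions and solutions which do not depend on $x$.

The paper is organized as follows. Section~\ref{sec:prel} collects the linear theory and defines bistability. It also shows that a coercive d-concave reaction is bistable as soon as it has one repulsive hyperbolic solution, so that strict d-concavity is not needed.

Section~\ref{sec:convex} deals with convex habitats and contains the classification (Theorems~\ref{th:threshold} and~\ref{th:main}). In \cite{dno3}, the threshold is obtained by continuation of the repulsive hyperbolic solution of the future. This is no longer possible, since the threshold may contain many nonconstant and nonhyperbolic solutions. We show instead that positive perturbations grow at a uniform exponential rate along all of them. The comparison of $|\nabla y|$ with a positive solution of the linearized equation is the idea of \cite{caho,matano}. The passage from linear instability to a sharp threshold follows the strategy of \cite{polacik}, and unordered separating hypersurfaces are classical in monotone dynamics \cite{takac}. What we add is an estimate which needs no recurrence and survives a heterogeneous transition.

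In Section~\ref{sec:mech} we prove that \textsc{Cases A} and \textsc{C} are robust and that a strictly monotone family of transitions has at most two critical values. The uniqueness of the critical rate for a localized pulse of immigration follows.

Section~\ref{sec:nonconvex} shows that, in every nonconvex habitat and for every bistable reaction, a periodic drift can produce as many robust outcomes of a transition as we wish (Theorem~\ref{th:nonconvex}). The proof steers reflected paths with a common driver. That a concave piece of boundary can push such paths apart is familiar from the theory of synchronous couplings \cite{bcj}.

Two limitations should be kept in mind. The converse uses the drift, and we do not characterize the habitats for which the classification holds when $b\equiv0$. (Some nonconvex domains, such as annuli, carry no stable nonconstant equilibria \cite{matano}.) And the limit reactions are independent of $x$. Some restriction of this kind is unavoidable, since heterogeneous cubic reactions can have many stable layers already on an interval \cite{ampp}.

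\section{Preliminaries}\label{sec:prel}
Throughout, $D\subset\R^n$ is a bounded connected open set with $C^\infty$ boundary and outer unit normal $\nu$. The space $X=C(\bar D)$ has the supremum norm $\|\cdot\|$, and real numbers are identified with constant functions. We write $z_1<z_2$ if $z_1\le z_2$ and $z_1\ne z_2$, and $z_1\ll z_2$ if $z_1(x)<z_2(x)$ for all $x\in\bar D$. A {\em drift} is a bounded Lipschitz map $b\colon\R\to\R^n$, and $L_t=\Delta+b(t)\cdot\nabla$. All the parabolic equations carry the Neumann boundary condition. A dilation of $D$ reduces any positive diffusion coefficient to $1$.

\subsection{Linear equations and reflected paths}
We use the following standard facts: see \cite{lunardi}, and \cite{huska} for the Harnack inequality \eqref{eq:harnack0}. The problem $v_t=L_tv$, $v(s)=z\in X$, has a unique solution $v(t)=U(t,s)z$, which is classical for $t>s$. We have $U(t,s)1=1$, and $U(t,s)z\gg0$ if $z>0$ and $t>s$. There is $C_0>1$, depending only on $D$ and $b$, such that
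\begin{align}
 \|\nabla U(t,s)z\|&\le C_0\,(t-s)^{-1/2}\|z\| &&\text{if }0<t-s\le1\,,\label{eq:smooth}\\
 \max U(s+1,s)z&\le C_0\min U(s+1,s)z &&\text{if }z\ge0\,.\label{eq:harnack0}
\end{align}
Solutions of $v_t=L_tv+f$ are understood in the mild sense:
\[
 v(t)=U(t,s)v(s)+\int_s^tU(t,\sigma)f(\sigma)\,d\sigma\,.
\]

Given a continuous potential $a(t,x)$, let $\Phi_a(t,s)$ be the evolution operator of $v_t=L_tv+av$. It is positive, and $\Phi_a(t,s)z$ increases with $a$ if $z\ge0$. Hence, if $|a|,|\bar a|\le K$, $z\ge0$ and $H=C_0e^{2K}$,
\begin{gather}
 e^{-K(t-s)}U(t,s)z\le\Phi_a(t,s)z\le e^{K(t-s)}U(t,s)z\,,\label{eq:sandwich}\\
 \max\Phi_a(t,s)z\le H\min\Phi_a(t,s)z\quad\text{for }t\ge s+1\,,\label{eq:harnack}\\
 \|\Phi_a(t,s)-\Phi_{\bar a}(t,s)\|\le(t-s)\,e^{K(t-s)}\sup\nolimits_{[s,t]\times\bar D}|a-\bar a|\,.\label{eq:potentials}
\end{gather}
The next lemma is a classical form of exponential separation (compare \cite{huska}).

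\begin{lemma}\label{lem:ratio}
Let $|a|\le K$ on $[s,\infty)\times\bar D$, and $z\in X$. The ranges of the functions $\Phi_a(t,s)z/\Phi_a(t,s)1$ are intervals which decrease with $t$ and have length at most $2\|z\|(1-1/H)^{\lfloor t-s\rfloor}$. Their common point $\ell_a(z)$ defines a bounded linear functional with $\ell_a(1)=1$. If $|a_j|\le K$ and $a_j\to a$ locally uniformly, then $\ell_{a_j}\to\ell_a$ in norm.
\end{lemma}
\begin{proof}
Put $v=\Phi_a(\cdot,s)z$ and $\phi=\Phi_a(\cdot,s)1$, and let $[\alpha,\beta]$ be the range at time $t$. The solutions $v_1=v-\alpha\phi$ and $v_2=\beta\phi-v$ are nonnegative from $t$ on, so the ranges decrease. At time $t+1$, \eqref{eq:harnack} gives
\[
 \min\frac{v_1}{\phi}+\min\frac{v_2}{\phi}\ge\frac{\max v_1+\max v_2}{H\max\phi}\ge\frac{\beta-\alpha}{H}\,,
\]
which proves the bound on the length. Thus, for $x_0\in D$, the functionals $z\mapsto v(t,x_0)/\phi(t,x_0)$ converge in norm to $\ell_a$, uniformly in $a$. Each of them depends continuously on $a$ by \eqref{eq:potentials}.
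\end{proof}

We recall the solution of the Skorokhod problem \cite{lisz,saisho}. For each continuous path $w\colon[0,T]\to\R^n$ with $w(0)\in\bar D$ there is a unique pair of continuous maps $Y\colon[0,T]\to\bar D$ and $\Lambda\colon[0,T]\to\R$ such that
\[
 Y(\sigma)=w(\sigma)-\int_0^\sigma\nu(Y)\,d\Lambda\,,
\]
where $\Lambda(0)=0$, and $\Lambda$ is nondecreasing and increases only when $Y\in\partial D$. The map $w\mapsto\cS w=Y$ is continuous in the uniform norm. By uniqueness, it is compatible with the concatenation and reparametrization of paths. If $W$ is a standard Brownian motion in $\R^n$, It\^o's formula applied to $v(t-\sigma,Y^x(\sigma))$ gives
\begin{equation}\label{eq:repr}
 \big(U(t,s)z\big)(x)=\mathbb E\,z\big(Y^x(t-s)\big)\,,\qquad
 Y^x=\cS\Big(x+\int_0^{\,\cdot}b(t-\sigma)\,d\sigma+\sqrt2\,W\Big)\,.
\end{equation}
Convexity will enter through the following well-known estimate.

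\begin{lemma}\label{lem:domination}
If $D$ is convex and $z\in C^1(\bar D)$, then $|\nabla U(t,s)z|\le U(t,s)|\nabla z|$.
\end{lemma}
\begin{proof}
Let $Y=Y^x$ and $\bar Y=Y^{\bar x}$ be driven by the same $W$. Their difference has bounded variation and, by convexity,
\[
 \tfrac12\,d|Y-\bar Y|^2=-(Y-\bar Y)\cdot\nu(Y)\,d\Lambda-(\bar Y-Y)\cdot\nu(\bar Y)\,d\bar\Lambda\le0\,.
\]
So $|z(Y)-z(\bar Y)|\le|x-\bar x|\big(|\nabla z|(Y)+\varpi(|x-\bar x|)\big)$, where $\varpi$ is a modulus of continuity of $\nabla z$. Take expectations, divide by $|x-\bar x|$, and let $\bar x\to x$.
\end{proof}

\subsection{Hyperbolic solutions and pullback attraction}
A {\em reaction} is a continuous map $g(t,x,r)$ on $\R\times\bar D\times\R$ with a continuous derivative $g_r$ such that, on each set $\{|r|\le R\}$, both maps are bounded and $g_r$ has a modulus of continuity in $r$ independent of $(t,x)$. It is {\em coercive} if there are $\rho,c>0$ with $g\le-c$ for $r\ge\rho$ and $g\ge c$ for $r\le-\rho$. We take the same $\rho$ for all the reactions under consideration, put $\cB=\{z\in X\colon\|z\|\le\rho\}$, and let $K$ be a bound of $|g_r|$ for $|r|\le\rho$.

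For a coercive reaction $g$, let $y_g(t,s,z)$ be the solution of
\begin{equation}\label{eq:main}
 y_t=L_ty+g(t,x,y)
\end{equation}
with value $z$ at time $s$. Comparison with spatially constant functions shows that it exists for all $t\ge s$, that $\cB$ is positively invariant, and that bounded sets enter $\cB$ after a time independent of $s$. The difference of two solutions solves a linear equation whose potential is the average of $g_r$ between them. So $z_1<z_2$ implies $y_g(t,s,z_1)\ll y_g(t,s,z_2)$ for $t>s$. In the same way, solutions increase with $g$, and
\begin{equation}\label{eq:dependence}
 \|y_g(t,s,z)-y_{\bar g}(t,s,\bar z)\|\le e^{K(t-s)}\big(\|z-\bar z\|+\eta\,(t-s)\big)
\end{equation}
if $z,\bar z\in\cB$ and $|g-\bar g|\le\eta$ on $[s,t]\times\bar D\times[-\rho,\rho]$. The map $z\mapsto y_g(t,s,z)$ is $C^1$. Its derivative along a solution $y$ is $\Phi_y(t,s):=\Phi_a(t,s)$, with $a=g_r(t,x,y(t,x))$.

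By \eqref{eq:smooth}, solutions are continuous with values in $C^1(\bar D)$ for $t>s$, and there is $G$ such that $\|\nabla y_g(t,s,z)\|\le G$ for $z\in\cB$ and $t\ge s+1$. Hence, if $s_j\to-\infty$ and $z_j\in\cB$, a subsequence of $y_g(\cdot,s_j,z_j)$ converges to a {\em bounded solution}, by which we always mean one defined and bounded on $\R$. In particular, the monotone limits
\[
 l_g(t)=\lim_{s\to-\infty}y_g(t,s,-\rho)\,,\qquad u_g(t)=\lim_{s\to-\infty}y_g(t,s,\rho)
\]
are the least and the greatest bounded solutions. They delimit the pullback attractor. Two bounded solutions are {\em uniformly separated} if $\inf_{t\in\R}\|y_1(t)-y_2(t)\|>0$.

A solution $y$ is {\em attractive} or {\em repulsive} on an interval $J$ if there are $k\ge1$ and $\beta>0$ such that, respectively,
\[
 \Phi_y(t,s)1\le k\,e^{-\beta(t-s)}\qquad\text{or}\qquad\Phi_y(t,s)1\ge k^{-1}e^{\beta(t-s)}
\]
for all $s\le t$ in $J$. When $J$ is omitted, $y$ is bounded and $J=\R$. By \eqref{eq:sandwich}, a bounded solution has one of these properties on $\R$ if it has it on a negative and on a positive half-line. Since $\|\Phi_y(t,s)\|=\|\Phi_y(t,s)1\|$, an attractive solution is hyperbolic and uniformly exponentially stable. If neither $g$ nor $y$ depends on $x$, these are the attractive and repulsive hyperbolic solutions of \cite{dno3}.

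\subsection{Bistable reactions}
\begin{definition}
A coercive reaction $h(t,r)$, independent of $x$, is {\em bistable} if $r'=h(t,r)$ has three uniformly separated solutions $l<m<u$, with $l,u$ attractive and $m$ repulsive, and its solutions $r(t,s,r_0)$ have the following property. For all $\delta,R>0$, as $t-s\to\infty$,
\begin{align*}
 r(t,s,r_0)-u(t)&\to0\quad\text{uniformly for $s\in\R$ and $m(s)+\delta\le r_0\le R$}\,,\\
 r(t,s,r_0)-l(t)&\to0\quad\text{uniformly for $s\in\R$ and $-R\le r_0\le m(s)-\delta$}\,.
\end{align*}
\end{definition}

\begin{proposition}\label{prop:dconcave}
Let $h(t,r)$ be a coercive reaction such that $h_r(t,\cdot)$ is concave for all $t$. If $r'=h(t,r)$ has a repulsive solution $m$, then $h$ is bistable.
\end{proposition}
\begin{proof}
Let $(k,\beta)$ be constants for $m$, and take $\delta_0>0$ such that $h_r(t,r)\ge h_r(t,m(t))-\beta$ for $|r-m(t)|\le\delta_0$. A solution with $r-m\ge\delta_0$ at some time then has $r-m\ge\delta_0/k$ from that time on. So the greatest bounded solution $u=\lim_{s\to-\infty}r(\cdot,s,\rho+\delta_0)$ satisfies $u-m\ge\delta_0/k$.

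We use the substitution which is customary for Riccati and Abel equations. If $r>m$ is a solution, then $w=1/(r-m)$ satisfies
\[
 w'=-h_r(t,m)\,w-Q(t,r)\,,\qquad Q(t,r)=\int_0^1\frac{h_r(t,m+\lambda(r-m))-h_r(t,m)}{r-m}\,d\lambda\,,
\]
and $Q$ is nonincreasing in $r$ by concavity. For two solutions $m<r_1<r_2$ we get $(w_1-w_2)'\le-h_r(t,m)(w_1-w_2)$, so that $w_1-w_2$ is multiplied at most by $k\,e^{-\beta(t-s)}$ between the times $s$ and $t$. Taking $u$ as one of the two solutions,
\[
 |r(t)-u(t)|\le C_R\,\delta^{-1}e^{-\beta(t-s)}|r(s)-u(s)|\quad\text{if $t\ge s$ and $m(s)+\delta\le r(s)\le R$}\,.
\]
This is the uniform attraction, and letting $r(s)\to u(s)$ shows that $u$ is attractive. The change $r\mapsto-r$ gives the assertions on $l$.
\end{proof}

\section{Tipping in convex habitats}\label{sec:convex}
We study \eqref{eq:main} for an arbitrary drift, under some or all of these conditions:
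\begin{enumerate}
\item[\bf h1] $g$ is a coercive reaction.
\item[\bf h2] There are bistable reactions $g_\pm$ such that $g(t,x,r)-g_\pm(t,r)\to0$ as $t\to\pm\infty$, uniformly for $x\in\bar D$ and $r$ in bounded sets.
\item[\bf h3] $D$ is convex.
\end{enumerate}
The three distinguished solutions for $g_\pm$ are denoted by $l_\pm<m_\pm<u_\pm$, and $K$ also bounds $|(g_\pm)_r|$ for $|r|\le\rho$. Since the derivatives have a common modulus of continuity in $r$, the convergence in \textbf{h2} also holds for $g_r-(g_\pm)_r$.

\begin{remark}\label{rm:covers}
Let $(f,\Gamma)$ satisfy the six hypotheses of \cite[Section 3]{dno3}. By \cite[Theorem 3.3 and Remark 3.4]{dno3}, the limit equations have a repulsive hyperbolic solution, so they are bistable by Proposition~\ref{prop:dconcave}. Hence $f(t,r,\Gamma(t))$ satisfies \textbf{h1}-\textbf{h2}. So does $f(t,r,\Gamma(t,x))$, for any continuous $\Gamma(t,x)$ which converges uniformly to the same limits. The asymptotically d-concave equations of \cite{dno4} are included for the same reason.
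\end{remark}

For $z\in X$ we define
\[
 d_\pm(t,z)=\operatorname{dist}\big(m_\pm(t),\,z(\bar D)\big)\,.
\]
Since $D$ is connected, $d_\pm(t,z)\ge\delta>0$ means that either $z\ge m_\pm(t)+\delta$ or $z\le m_\pm(t)-\delta$. A solution with small $d_\pm$ may be far from $m_\pm$. The next theorem says that it is nevertheless as unstable as a repulsive solution. We prove it in Subsection~\ref{subsec:expansion}.

\begin{theorem}\label{th:expansion}
Assume {\rm\textbf{h1}-\textbf{h3}}. There exist $\delta,\tau,t_0>0$ such that
\[
 \Phi_y(s+\tau,s)1\ge2
\]
for every solution $y$ of \eqref{eq:main} with values in $\cB$ on $J=[s,s+\tau]$ for which either $J\subset[t_0,\infty)$ and $d_+(t,y(t))\le\delta$ on $J$, or $J\subset(-\infty,-t_0]$ and $d_-(t,y(t))\le\delta$ on $J$.
\end{theorem}

\subsection{The dynamical possibilities: tracking or tipping}
Under \textbf{h1}-\textbf{h2}, the two basins and the {\em threshold} at time $s$ are
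\begin{gather*}
 \cU(s)=\{z\colon\lim_{t\to\infty}\|y_g(t,s,z)-u_+(t)\|=0\}\,,\\
 \cL(s)=\{z\colon\lim_{t\to\infty}\|y_g(t,s,z)-l_+(t)\|=0\}\,,\qquad \cM(s)=X\setminus\big(\cL(s)\cup\cU(s)\big)\,.
\end{gather*}
For a solution $y$, the condition $y(s)\in\cU(s)$ does not depend on $s$, and we abbreviate it to $y\in\cU$. The same applies to $\cL$ and $\cM$. The following cases correspond to those of \cite[Theorems 3.9 and 3.10]{dno3}.

\begin{definition}\label{def:cases}
The case of equation \eqref{eq:main} is given by the table
\[
\begin{array}{c|ccccc}
 \textsc{Case}&\textsc{C2}&\textsc{B2}&\textsc{A}&\textsc{B1}&\textsc{C1}\\\hline
 u_g\in&\cL&\cM&\cU&\cU&\cU\\
 l_g\in&\cL&\cL&\cL&\cM&\cU
\end{array}
\]
\textsc{Case B} means \textsc{B1} or \textsc{B2}, and \textsc{Case C} means \textsc{C1} or \textsc{C2}.
\end{definition}

The next two results do not require convexity.

\begin{lemma}\label{lem:robust}
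Let $h$ be bistable, with solutions $l<m<u$, and let $\delta,\ep>0$. There are $T,\eta>0$ such that
\[
 \|y_g(t,s,z)-u(t)\|\le\ep
\]
whenever $z\in\cB$, $z\ge m(s)+\delta$, $t\ge s+T$, and $g$ is a coercive reaction with $|g-h|\le\eta$ on $[s,t]\times\bar D\times[-\rho,\rho]$. The same holds for $l$ and $z\le m(s)-\delta$.
\end{lemma}
\begin{proof}
We may assume $\delta+\ep\le\inf(u-m)$. Choose $T$ such that the solutions of $r'=h(t,r)$ which start in $[m(s)+\delta,\rho]$ at any time $s$ are $\ep/2$-close to $u$ from $s+T$ on. By comparison, the same is true of $y_h(\cdot,s,z)$. By \eqref{eq:dependence}, the assertion holds for $t\in[s+T,s+2T]$ if $2T\eta\,e^{2KT}\le\ep/2$. In particular $y_g(s+T,s,z)\ge m(s+T)+\delta$, and we can iterate.
\end{proof}

\begin{proposition}\label{prop:ends}
Assume {\rm\textbf{h1}-\textbf{h2}}, and let $\delta>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is $t_\delta$ such that, for $s\ge t_\delta$ and $z\in\cB$, we have $z\in\cU(s)$ if $z\ge m_+(s)+\delta$ and $z\in\cL(s)$ if $z\le m_+(s)-\delta$. So $d_+(s,z)<\delta$ if $z\in\cM(s)$.
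\item The basins are open. Anything above an element of $\cU(s)$ is in $\cU(s)$, and anything below an element of $\cL(s)$ is in $\cL(s)$.
\item $\|u_g(t)-u_-(t)\|\to0$ and $\|l_g(t)-l_-(t)\|\to0$ as $t\to-\infty$, and $l_g\ll u_g$.
\item If $s_j\to-\infty$, $z_j\in\cB$ and $z_j\ge m_-(s_j)+\delta$, then $y_g(t,s_j,z_j)\to u_g(t)$ for all $t$. The symmetric statement holds for $l_g$. Hence every bounded solution $y$ other than $l_g$ and $u_g$ satisfies $d_-(t,y(t))\to0$ as $t\to-\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Put $\ep_0=\frac12\inf(u_+-m_+)$. If $s$ is large and $z\ge m_+(s)+\delta$, Lemma~\ref{lem:robust} shows that $y_g(t,s,z)\ge m_+(t)+\ep_0$ for all large $t$. Applying the lemma again from later times, with arbitrary $\ep$, we get $z\in\cU(s)$. The other basin is symmetric.

(ii) If $z\in\cU(s)$, and $\bar z$ is close to $z$ or $\bar z\ge z$, then $y_g(t,s,\bar z)$ is in $\cB$ and above $m_+(t)+\ep_0$ for some $t\ge t_{\ep_0}$. So (i) applies.

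(iii) Given $\ep>0$, Lemma~\ref{lem:robust} provides $T$ and $t_1$ such that $\|y_g(t,s,\rho)-u_-(t)\|\le\ep$ for $s+T\le t\le t_1$. Let $s\to-\infty$, and argue in the same way for $l_g$. Thus $l_g(t)\ll u_g(t)$ for large $-t$, and hence for all $t$.

(iv) Let $(k,\beta)$ be constants for $u_-$. By Lemma~\ref{lem:robust} and (iii), there are $T$ and $t_1$ such that, on $[s_j+T,t_1]$, the potential of the equation for $u_g-y_g(\cdot,s_j,z_j)$ is at most $(g_-)_r(t,u_-(t))+\beta/2$. So the norm of this difference at time $t\le t_1$ is at most $2\rho k\,e^{-\beta(t-s_j-T)/2}$ for large $j$, and tends to $0$. Later times follow from \eqref{eq:dependence}. For the last assertion, take $z_j=y(s_j)$.
\end{proof}

By (ii), the only possibility missing from Definition~\ref{def:cases} is that both $l_g$ and $u_g$ belong to $\cM$. It is excluded in convex habitats, because there the threshold has no thickness.

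\begin{theorem}\label{th:threshold}
Assume {\rm\textbf{h1}-\textbf{h3}}.
\begin{enumerate}[label=\rm(\roman*)]
\item If $z_0\in\cM(s)$, then every $z>z_0$ is in $\cU(s)$ and every $z<z_0$ is in $\cL(s)$.
\item If $\cM(s)$ is empty, then $X$ is one of the two basins. Otherwise, and in particular for all large $s$, there is a strictly increasing $C^1$ map $\theta_s\colon X\to\R$, with $\theta_s(z+\lambda)=\theta_s(z)+\lambda$ for $\lambda\in\R$, such that
\[
 \cL(s)=\{\theta_s<0\}\,,\qquad\cM(s)=\{\theta_s=0\}\,,\qquad\cU(s)=\{\theta_s>0\}\,.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Proposition~\ref{prop:ends}(ii), it suffices to rule out two solutions $y_1,y_2\in\cM$ with $y_1(s)<y_2(s)$. Suppose they exist. For large $t$ both are in $\cB$, and $\mu(t)=\min(y_2(t)-y_1(t))>0$. For $\lambda\in[0,\mu(t)]$, the solution $y^\lambda=y_g(\cdot,t,y_1(t)+\lambda)$ lies between $y_1$ and $y_2$, and hence in $\cM$. By Proposition~\ref{prop:ends}(i), Theorem~\ref{th:expansion} applies to all these solutions on $[t,t+\tau]$ if $t$ is large. Therefore
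\[
 y_2(t+\tau)-y_1(t+\tau)\ge\int_0^{\mu(t)}\Phi_{y^\lambda}(t+\tau,t)1\,d\lambda\ge2\mu(t)\,.
\]
So $\mu(t+\tau)\ge2\mu(t)$ for all large $t$, which contradicts $\mu\le2\rho$.

(ii) The basins are open and disjoint, and $X$ is connected. This gives the first assertion. It also shows that $\cM(s)\ne\emptyset$ for large $s$, since then $\rho\in\cU(s)$ and $-\rho\in\cL(s)$. Assume $\cM(s)\ne\emptyset$. By (i), each line $z+\R$ meets both basins, and hence it meets $\cM(s)$ at exactly one point, which we call $z-\theta_s(z)$. All the stated properties except the smoothness follow from (i), and they imply that $\theta_s$ is $1$-Lipschitz.

Take $z,\bar z\in\cM(s)$ with $\|\bar z-z\|\le1$. Let $a$ be the potential of the linearization along $y_g(\cdot,s,z)$, and $\bar a$ that of the equation for the difference of the two solutions. They have a bound independent of $\bar z$, and $\bar a\to a$ locally uniformly as $\bar z\to z$. By (i), the difference $\Phi_{\bar a}(t,s)(\bar z-z)$ vanishes at some point of $\bar D$ for each $t$. Lemma~\ref{lem:ratio} yields $\ell_{\bar a}(\bar z-z)=0$, and hence $\ell_a(\bar z-z)=o(\|\bar z-z\|)$. For $\bar z=z+\xi-\theta_s(z+\xi)$ we have $\|\bar z-z\|\le2\|\xi\|$, and we obtain
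\[
 \theta_s(z+\xi)=\ell_a(\xi)+o(\|\xi\|)\,.
\]
So $\theta_s'(z)=\ell_a$, which is continuous in $z\in\cM(s)$ by Lemma~\ref{lem:ratio}. The equality $\theta_s(z+\lambda)=\theta_s(z)+\lambda$ extends this to $X$.
\end{proof}

We can now prove the classification.

\begin{theorem}\label{th:main}
Assume {\rm\textbf{h1}-\textbf{h3}}. Then \eqref{eq:main} is in exactly one of \textsc{Cases A}, \textsc{B} and \textsc{C}. In addition:
\begin{enumerate}[label=\rm(\roman*)]
\item The attractive solutions are those among $l_g$ and $u_g$ which are not in $\cM$. There are two in \textsc{Cases A} and \textsc{C}, and one in \textsc{Case B}.
\item A repulsive solution exists if and only if \textsc{Case A} holds.
\item In \textsc{Case C1} (resp.\ \textsc{C2}) all the bounded solutions are in $\cU$ (resp.\ $\cL$). In \textsc{Case B1} (resp.\ \textsc{B2}) the same is true with the single exception of $l_g$ (resp.\ $u_g$).
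\item The largest size of a totally ordered family of pairwise uniformly separated bounded solutions is three in \textsc{Case A}, two in \textsc{Case B}, and one in \textsc{Case C}.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $l_g\ll u_g$, Theorem~\ref{th:threshold}(i) shows that they are not both in $\cM$. This proves the first assertion. The same theorem and Proposition~\ref{prop:ends}(ii) give (iii).

A bounded solution which approaches $l_\pm$ or $u_\pm$ as $t\to\pm\infty$ is attractive on the corresponding half-line, because its potential approaches that of $l_\pm$ or $u_\pm$. One for which $d_\pm(t,y(t))\to0$ is repulsive on that half-line, by iteration of Theorem~\ref{th:expansion}. The two properties cannot hold on the same half-line. So Proposition~\ref{prop:ends} shows that a bounded solution $y$ is attractive if and only if $y\in\{l_g,u_g\}$ and $y\notin\cM$, and repulsive if and only if $y\notin\{l_g,u_g\}$ and $y\in\cM$. This proves (i) and, by (iii), that repulsive solutions exist only in \textsc{Case A}.

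In \textsc{Case A}, the segment between $l_g(-j)$ and $u_g(-j)$ contains a point $z_j\in\cM(-j)$ for each $j\in\mathbb N$. A subsequence of $y_g(\cdot,-j,z_j)$ converges to a bounded solution $m_g$, which is in $\cM$ because the sets $\cM(t)$ are closed. It differs from $l_g$ and $u_g$ at every time, and hence it is repulsive. This proves (ii).

A family as in (iv) has at most one element in each of $\cL$, $\cM$ and $\cU$. Together with (iii), this gives the upper bounds. They are attained by $\{l_g,m_g,u_g\}$ in \textsc{Case A} and by $\{l_g,u_g\}$ in \textsc{Case B}. Indeed, these solutions differ at every time, and they stay apart as $t\to\pm\infty$, since at each end at most one approaches $l_\pm$, at most one approaches $u_\pm$, and at most one has $d_\pm\to0$.
\end{proof}

\begin{remark}
If $g$ does not depend on $x$, neither do $l_g$ and $u_g$. The only constant in $\cM(s)$, when this set is nonempty, is the value at $s$ of the solution called $m_\Gamma$ in \cite{dno3}. In view of Remark~\ref{rm:covers}, the restriction of the previous results to constant functions gives back the classification of \cite{dno3,dno4}. Other threshold solutions need not approach $m_+$. For instance, if $g=r-r^3$, $b\equiv0$ and $D$ is a long interval, then $\cM$ contains all the nonconstant equilibria.
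\end{remark}

\subsection{Expansion along the threshold}\label{subsec:expansion}
We first show that, for a reaction independent of $x$, the gradient of a solution decays exponentially relative to the positive solutions of the linearized equation. Bistability plays no role in this step.

\begin{proposition}\label{prop:gradient}
Let $D$ be convex and let $h(t,r)$ be a coercive reaction. There are $C_1,\mu>0$ with the following property. If $z\in\cB$, $v=y_h(\cdot,s,z)$, $\phi=\Phi_v(\cdot,s)1$ and $\omega(t)=\max_{\bar D}\big(|\nabla v(t)|/\phi(t)\big)$, then
\[
 \omega(t)\le C_1e^{-\mu(t-t_1)}\,\omega(t_1)\qquad\text{for }t\ge t_1\ge s+1\,.
\]
\end{proposition}
\begin{proof}
Put $a=h_r(t,v)$, so that $0\le a+K\le2K$, and $V(t,\sigma)=e^{-K(t-\sigma)}U(t,\sigma)$. Then
\begin{align*}
 v(t)&=V(t,t_1)v(t_1)+\int_{t_1}^tV(t,\sigma)\big[h(\sigma,v(\sigma))+Kv(\sigma)\big]\,d\sigma\,,\\
 \phi(t)&=V(t,t_1)\phi(t_1)+\int_{t_1}^tV(t,\sigma)\big[(a(\sigma)+K)\,\phi(\sigma)\big]\,d\sigma\,.
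\end{align*}
The gradient of the first bracket is $(a+K)\nabla v$. By Lemma~\ref{lem:domination}, the function $w=\omega(t_1)\phi-|\nabla v|$ satisfies
\[
 w(t)\ge F(t)+\int_{t_1}^tV(t,\sigma)\big[(a(\sigma)+K)\,w(\sigma)\big]\,d\sigma\,,
\]
where
\[
 F(t)=\omega(t_1)\,V(t,t_1)\phi(t_1)-|\nabla V(t,t_1)v(t_1)|\,.
\]
The same lemma gives $F\ge0$. So the negative part of $w$ satisfies $\|w^-(t)\|\le2K\int_{t_1}^t\|w^-(\sigma)\|\,d\sigma$, and it vanishes by Gronwall's inequality. Hence $\omega$ is nonincreasing, and $w\ge F$.

Lemma~\ref{lem:ratio} with zero potential, followed by \eqref{eq:smooth}, gives
\[
 \|\nabla U(t_1+j+1,t_1)v(t_1)\|\le2C_0\diam(D)\,(1-1/H)^j\,\|\nabla v(t_1)\|\qquad\text{for }j\in\mathbb N\,.
\]
So there is $\tau_0$, independent of $v$ and $t_1$, such that for $t=t_1+\tau_0$
\[
 \|\nabla U(t,t_1)v(t_1)\|\le\frac{\|\nabla v(t_1)\|}{2H}\le\frac{\omega(t_1)\max\phi(t_1)}{2H}\le\frac{\omega(t_1)\min\phi(t_1)}{2}\,,
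\]
where we have used \eqref{eq:harnack}. Thus $F(t)\ge\frac12e^{-K\tau_0}\omega(t_1)\min\phi(t_1)$. On the other hand, $\phi(t)\le He^{K\tau_0}\min\phi(t_1)$. From $w\ge F$ we conclude that
\[
 \omega(t_1+\tau_0)\le\Big(1-\frac{e^{-2K\tau_0}}{2H}\Big)\,\omega(t_1)\,,
\]
and the result follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:expansion}]
We work on the positive half-line. The argument on the negative one is the same, and it will be clear that any small $\delta$ and any large $\tau$ are valid. Let $(k,\beta)$ be constants for $m_+$. Choose $\delta>0$ such that
\begin{equation}\label{eq:nearm}
 (g_+)_r(t,r)\ge(g_+)_r(t,m_+(t))-\beta/2\qquad\text{if }|r-m_+(t)|\le3\delta\,,
\end{equation}
and put $\ep=\delta/\diam(D)$.

Consider first a solution $v=y_{g_+}(\cdot,s,z)$ of the future equation, with $z\in\cB$ and $d_+(t,v(t))\le2\delta$ on $[s,s+\tau]$, where $\tau\ge1$. Let $\phi$ and $\omega$ be as in Proposition~\ref{prop:gradient}. Let $t_*$ be the last time in $[s+1,s+\tau]$ at which $\|\nabla v\|\ge\ep$, or $t_*=s+1$ if there is no such time. We have $\phi(s+1)\ge e^{-K}$, and hence $\omega(s+1)\le Ge^K$. If $t_*>s+1$, then
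\[
 \frac{\ep}{H\min\phi(t_*)}\le\frac{\ep}{\max\phi(t_*)}\le\omega(t_*)\le C_1Ge^K\,e^{-\mu(t_*-s-1)}\,.
\]
In both cases $\min\phi(t_*)\ge c_1e^{\mu(t_*-s)}$, with $c_1>0$ independent of $v$, $s$ and $\tau$. On $(t_*,s+\tau]$ the oscillation of $v(t)$ is at most $\delta$, so that $\|v(t)-m_+(t)\|\le3\delta$. By \eqref{eq:nearm},
\[
 \phi(s+\tau)\ge k^{-1}e^{\beta(s+\tau-t_*)/2}\min\phi(t_*)\ge c_1k^{-1}e^{\tau\min\{\mu,\beta/2\}}\,.
\]
We fix $\tau$ so large that the last term is at least $3$.

Now let $y$ be as in the statement, and $v=y_{g_+}(\cdot,s,y(s))$. By \textbf{h2} and \eqref{eq:dependence}, $\sup_J\|y-v\|$ tends to $0$ as $t_0\to\infty$, uniformly in $y$ and $s\ge t_0$. So does the difference between the potentials $g_r(t,x,y)$ and $(g_+)_r(t,v)$. If $t_0$ is large, then $d_+(t,v(t))\le2\delta$ on $J$, and \eqref{eq:potentials} gives $\Phi_y(s+\tau,s)1\ge\Phi_v(s+\tau,s)1-1\ge2$.
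\end{proof}

\section{Critical transitions in monotone families}\label{sec:mech}
In this section $D$ is convex, the drift is fixed, and all the reactions satisfy \textbf{h1}-\textbf{h2} with the same limits $g_\pm$. A subscript on $\cL$, $\cM$ or $\cU$ indicates the reaction. We write $\|g-\bar g\|_\infty$ for the supremum of $|g-\bar g|$ on $\R\times\bar D\times\R$. If it is small, the constant $\rho$ of $g$ is also valid for $\bar g$.

\begin{proposition}\label{prop:open}
\textsc{Cases A}, \textsc{C1} and \textsc{C2} persist under perturbations of $g$ which are small in $\|\cdot\|_\infty$.
\end{proposition}
\begin{proof}
We first check that $u_{\bar g}(t)\to u_g(t)$ for each $t$ as $\bar g\to g$. Lemma~\ref{lem:robust} provides $\delta>0$ and $t_1$ such that $u_{\bar g}(s)\ge m_-(s)+\delta$ for all $s\le t_1$ and all $\bar g$ near $g$. So, for $s\le\min\{t,t_1\}$,
\[
 y_{\bar g}(t,s,m_-(s)+\delta)\le u_{\bar g}(t)\le y_{\bar g}(t,s,\rho)\,.
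\]
For $\bar g=g$, both bounds tend to $u_g(t)$ as $s\to-\infty$, by Proposition~\ref{prop:ends}(iv). For fixed $s$, they are continuous in $\bar g$ by \eqref{eq:dependence}. The claim follows, and it also holds for $l_g$.

Assume $u_g\in\cU_g$. Take $\delta=\ep=\frac13\inf(u_+-m_+)$, and let $\eta$ be given by Lemma~\ref{lem:robust} for $g_+$. Choose $t_2$ such that $u_g(t_2)\ge m_+(t_2)+2\delta$, and $|g-g_+|\le\eta/2$ for $t\ge t_2$ and $|r|\le\rho$. For $\bar g$ near $g$, the lemma applies to $u_{\bar g}$ from time $t_2$. Hence $u_{\bar g}\ge m_++\delta$ for all large times, and $u_{\bar g}\in\cU_{\bar g}$. The conditions $u_g\in\cL_g$, $l_g\in\cU_g$ and $l_g\in\cL_g$ persist for the same reason.
\end{proof}

\begin{theorem}\label{th:monotone}
Order the cases from left to right as in Definition~{\rm\ref{def:cases}}. If $g\le\bar g$, then the case of $g$ precedes or equals that of $\bar g$. If, in addition, $g(t_1,x_1,r)<\bar g(t_1,x_1,r)$ for some $(t_1,x_1)$ and all $r$, then they are neither both in \textsc{Case B1} nor both in \textsc{Case B2}. Hence a family which increases in this strict sense has at most two members in \textsc{Case B}.
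\end{theorem}
\begin{proof}
By comparison and Proposition~\ref{prop:ends}(i), we have $l_g\le l_{\bar g}$, $u_g\le u_{\bar g}$, $\cU_g(s)\subseteq\cU_{\bar g}(s)$ and $\cL_{\bar g}(s)\subseteq\cL_g(s)$. This proves the first assertion. The difference $w=l_{\bar g}-l_g\ge0$ solves $w_t=L_tw+aw+f$, with $f=(\bar g-g)(t,x,l_{\bar g})\ge0$. Under the additional condition $f(t_1,x_1)>0$, and hence $w(t)\gg0$ for $t>t_1$. If $l_g\in\cM_g$, Theorem~\ref{th:threshold}(i) gives $l_{\bar g}(t)\in\cU_g(t)\subseteq\cU_{\bar g}(t)$, so that $\bar g$ is in \textsc{Case C1}. \textsc{Case B2} is symmetric.
\end{proof}

As an application we obtain a spatial version of the rate-induced tracking of \cite[Theorem 4.8(ii)]{dno3}. The pulse of immigration may now be confined to any part of the habitat.

\begin{corollary}
Let $h$ be bistable, with $h(t,r)\to\mp\infty$ as $r\to\pm\infty$ uniformly in $t$. Let $\Gamma\not\equiv0$ be continuous, nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$, with limit $0$ at $\pm\infty$. Let $\varphi(t,x)\ge0$ be bounded and continuous, with $\varphi(t,\cdot)\not\equiv0$ for all $t$. Then there is $c_0\in[0,\infty]$ such that, for $c\in(0,\infty)$,
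\[
 y_t=L_ty+h(t,y)+\Gamma(ct)\,\varphi(t,x)
\]
is in \textsc{Case C1} if $c<c_0$, in \textsc{Case B1} if $c=c_0$, and in \textsc{Case A} if $c>c_0$.
\end{corollary}
\begin{proof}
These reactions are above $h$, which is in \textsc{Case A}. So only \textsc{Cases A}, \textsc{B1} and \textsc{C1} occur. They depend continuously on $c$ in $\|\cdot\|_\infty$, and they decrease with $c$. The decrease is strict in the sense of Theorem~\ref{th:monotone}, since $\Gamma(c_1t)\equiv\Gamma(c_2t)$ with $c_1\ne c_2$ would force $\Gamma\equiv0$. Apply that theorem and Proposition~\ref{prop:open}.
\end{proof}

\section{A population in a nonconvex habitat}\label{sec:nonconvex}
We now show that the least failure of convexity destroys the previous picture. Neither the reaction nor the diffusion coefficient needs to be adapted to the domain.

\begin{theorem}\label{th:nonconvex}
Assume that $D$ is not convex. Let $h$ be bistable, with solutions $l<m<u$, and let $N\ge2$. There exist a $C^\infty$ drift $b$ with a period $T>0$, disjoint closed balls $B_1,\dots,B_N\subset D$, and $\delta>0$, with the properties below. For $I\subseteq\{1,\dots,N\}$, we say that a solution $y$ has {\em pattern $I$} if, at all the times $t=jT$ with $j=0,1,2,\dots$,
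\[
 y(t)\ge m(t)+\delta\ \text{ on $B_i$ for $i\in I$}\,,\qquad y(t)\le m(t)-\delta\ \text{ on $B_i$ for $i\notin I$}\,.
\]
\begin{enumerate}[label=\rm(\roman*)]
\item For each $I$, the solution $y_h(\cdot,0,z)$ has pattern $I$ for all $z$ in a nonempty open subset of $X$.
\item The equation $y_t=L_ty+h(t,y)$ has $2^N$ pairwise uniformly separated bounded solutions $y_I$, with $y_I\le y_{I'}$ if and only if $I\subseteq I'$.
\item There are smooth functions $z_I$ on $\bar D$, increasing with $I$, and a continuous function $\kappa\ge0$ with compact support, such that
\[
 g^I(t,x,r)=h(t,r)+\kappa(t)\,\big(z_I(x)-r\big)
\]
has the following property. If $g$ is a reaction and $\|g-g^I\|_\infty$ is small enough, then all the bounded solutions of \eqref{eq:main} have pattern $I$.
\end{enumerate}
\end{theorem}

The reaction $g^I$ satisfies \textbf{h1}-\textbf{h2} with $g_\pm=h$, and it is strictly d-concave if $h$ is. If $I$ is a nonempty proper subset, then both of its extremal solutions are in $\cM$. So none of \textsc{Cases A}, \textsc{B} and \textsc{C} holds, and this situation is robust. A maximal chain of subsets gives an increasing family of transitions with $N+1$ different robust outcomes, in contrast with Theorem~\ref{th:monotone}.

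\subsection{Traps for reflected paths}
We will use a theorem of Chern and Lashof \cite{chla}, in the following form. If $\Sigma\subset\R^n$ is a compact connected $C^\infty$ hypersurface without boundary, and $x\mapsto x\cdot\xi$ has exactly two critical points on $\Sigma$ for almost every unit vector $\xi$, then $\Sigma$ bounds a convex set.

\begin{lemma}\label{lem:saddle}
If $D$ is not convex, there is $q\in\partial D$ at which the shape operator $d\nu_q$ is invertible and has a negative eigenvalue.
\end{lemma}
\begin{proof}
Necessarily $n\ge2$. If $\partial D$ is disconnected, then $D$ lies outside one of its components, and $d\nu$ is negative definite at a point of this component farthest from the origin. Assume that $\partial D$ is connected. For $n=2$, a simple closed curve with nonnegative curvature bounds a convex set, so the curvature is negative somewhere.

Let $n\ge3$, and suppose that $d\nu$ is positive definite wherever it is invertible. By Sard's theorem, $\xi$ and $-\xi$ are regular values of $\nu$ for almost every $\xi$. Then $x\cdot\xi$ is a Morse function on $\partial D$ whose critical points are all local extrema. Since $\dim\partial D\ge2$, none of them has index one, and the connectedness of $\partial D$ allows only one local minimum. Likewise, there is only one local maximum. By the theorem of Chern and Lashof $D$ is convex, a contradiction.
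\end{proof}

For a path $\gamma\colon[0,1]\to\R^n$ with $\gamma(0)=0$, let $F_\gamma(x)=\cS(x+\gamma)(1)$ for $x\in\bar D$. In a convex domain $F_\gamma$ does not increase distances. The next result shows how different the other domains are. We write $B(p,\ep)$ for an open ball of $\R^n$.

\begin{proposition}\label{prop:traps}
If $D$ is not convex and $N\ge2$, there exist a polygonal path $\gamma$ and disjoint balls $B_i=\bar B(p_i,\ep)\subset D$, $1\le i\le N$, with $F_\gamma(B_i)\subset B(p_i,\ep/2)$.
\end{proposition}
\begin{proof}
We place the balls on a line and use the boundary near the point $q$ of Lemma~\ref{lem:saddle} to flatten them one at a time.

{\em Step 1: the configuration.} Let $e$ be a unit eigenvector of $d\nu_q$ with negative eigenvalue. Let $\psi$ be the signed distance to $\partial D$, negative in $D$. Fix $s_0>0$ so small that $\psi$ is smooth on $B(q,4s_0)$, that $\nabla\psi(x)\cdot\nabla\psi(\bar x)>0$ for $x,\bar x$ in this ball, and that $B(p,s_0)\subset D$ for $p=q-s_0\nu(q)$. Since
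\[
 \psi(q+\lambda e)=\tfrac12\lambda^2\,e\cdot d\nu_qe+O(\lambda^3)\,,
\]
there is $\lambda\in(0,s_0/(4N))$ such that $q+j\lambda e\in D$ for all integers $j$ with $0<|j|\le N$. The map $\nu$ is a local diffeomorphism at $q$. So there are $q_1,\dots,q_n\in\partial D$, with linearly independent normals $\nu_k=\nu(q_k)$, so close to $q$ that
\[
 |q_k-q|<\frac{s_0}4\,,\qquad|q_k-s_0\nu_k-p|<\frac{s_0}4\,,\qquad q_k+j\lambda e\in D\ \text{ for }0<|j|\le N\,.
\]
We put $p_i=p+i\lambda e$. All these objects remain fixed while $\ep\to0$.

{\em Step 2: an elementary loop.} Given $i$, $k$ and $c\in\R$, let $\gamma_{ikc}$ be the closed path which goes straight from $0$ to $q_k-s_0\nu_k-p_i$, continues in the direction $\nu_k$ up to $q_k-\ep c\,\nu_k-p_i$, and returns along the same two segments. Define
\[
 \Pi_{kc}(\xi)=\xi-(\xi\cdot\nu_k-c)^+\,\nu_k\,.
\]
We claim that, for small $\ep$ and uniformly for $\xi$ in bounded sets,
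\begin{equation}\label{eq:loop}
 F_{\gamma_{ikc}}(p_j+\ep\xi)=\begin{cases}p_j+\ep\xi&\text{if }j\ne i\,,\\ p_i+\ep\,\Pi_{kc}(\xi)+O(\ep^2)&\text{if }j=i\,.\end{cases}
\end{equation}
Along the first segment, all these points stay in $B(p,s_0)$. If $j\ne i$, along the second one the point stays within $O(\ep)$ of the compact set
\[
 \{q_k+(j-i)\lambda e+\sigma\nu_k\colon-s_0\le\sigma\le0\}\,.
\]
This set is contained in $D$, because $\psi$ increases with $\sigma$ and is negative at $\sigma=0$. So there is no reflection, and the point returns to its initial position.

If $j=i$, the free motion along the second segment is $q_k+\ep\xi+\sigma\nu_k$, for $-s_0\le\sigma\le-\ep c$. The function $\psi$ increases along this line, and vanishes at $\sigma_*=-\ep\,\xi\cdot\nu_k+O(\ep^2)$. If $\sigma_*<-\ep c$, then from $\sigma_*$ on the reflected path slides along $\partial D$ with velocity $\nu_k-(\nu_k\cdot\nu)\nu$. It does so for a time $O(\ep)$, at a distance $O(\ep)$ from $q_k$, where this velocity is $O(\ep)$. Hence, whether it slides or not, its position at the turning time is
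\[
 q_k+\ep\xi-\ep\max\{\xi\cdot\nu_k,c\}\,\nu_k+O(\ep^2)\,.
\]
On the way back there is no reflection, since first $\psi$ decreases and then the point is in $B(p,s_0)$. Adding the displacement $p_i-q_k+\ep c\,\nu_k$, we get \eqref{eq:loop}.

{\em Step 3: contraction.} On any given bounded set, if $-c$ is large enough, $\Pi_{kc}(\xi)=P_k\xi+c\,\nu_k$, where $P_k$ is the orthogonal projection onto $\nu_k^\perp$. A vector whose length is preserved by $P_n\cdots P_1$ is orthogonal to all the $\nu_k$. So $\|P_n\cdots P_1\|<1$. Running through $k=1,\dots,n$ enough times, we obtain pairs $(k_1,c_1),\dots,(k_M,c_M)$, independent of $\ep$, such that $\Pi=\Pi_{k_Mc_M}\circ\dots\circ\Pi_{k_1c_1}$ maps $\bar B(0,1)$ into a ball $\bar B(\xi_*,1/4)$.

Let $\gamma$ consist of the loops $\gamma_{ik_1c_1},\dots,\gamma_{ik_Mc_M}$, taken for $i=1,\dots,N$ in turn, followed by the segment from $0$ to $-\ep\xi_*$. The maps $\Pi_{kc}$ are $1$-Lipschitz, so \eqref{eq:loop} gives
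\[
 F_\gamma(p_i+\ep\xi)=p_i+\ep\,\big(\Pi(\xi)-\xi_*\big)+O(\ep^2)
\]
for all $i$ and $|\xi|\le1$. It remains to take $\ep$ small.
\end{proof}

\subsection{Independent tipping of the patches}
\begin{proof}[Proof of Theorem~\ref{th:nonconvex}]
{\em Step 1: the drift.} Take $\gamma$ and $B_i$ from Proposition~\ref{prop:traps}. We parametrize $\gamma$ so that it is $C^\infty$ on $[0,1]$ and constant near both ends. For $T>0$, let $b$ be the $T$-periodic drift given by $b(t)=T^{-1}\gamma'(1-t/T)$ on $[0,T]$. By \eqref{eq:repr} and Brownian scaling,
\[
 \big(U((j+1)T,jT)z\big)(x)=\mathbb E\,z\big(\cS(x+\gamma+\sqrt{2T}\,W)(1)\big)\qquad\text{for }j\in\mathbb Z\,.
\]
The map $\cS$ is continuous and the sets $\{x+\gamma\colon x\in B_i\}$ are compact. So there is $\eta_0>0$ such that $\cS(x+\gamma+w)(1)\in B_i$ whenever $x\in B_i$, $w(0)=0$ and $\sup|w|<\eta_0$. Since $\sup_{[0,1]}|W|$ has a finite fourth moment, there is $C_2$, independent of $T$, such that
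\begin{equation}\label{eq:leak}
 U((j+1)T,jT)z\le C_2T^2\|z\|\quad\text{on }B_i\,,\qquad\text{if $z\ge0$ vanishes on $B_i$}\,.
\end{equation}

{\em Step 2: barriers.} Since $u$ is attractive, the function
\[
 \zeta(t)=\int_{-\infty}^t\exp\Big(\int_s^th_r(\sigma,u(\sigma))\,d\sigma\Big)\,ds
\]
is positive and bounded, and $\zeta'=h_r(t,u)\,\zeta+1$. For $\alpha_1=u-\ep_1\zeta$ we have $h(t,\alpha_1)-\alpha_1'=\ep_1+o(\ep_1)$ as $\ep_1\to0$, uniformly in $t$. The same construction works above $l$. We thus obtain functions $\alpha_0,\alpha_1$ and constants $\delta,\eta>0$, independent of $T$, with
\begin{gather*}
 -\rho<\alpha_0\le m-\delta\,,\qquad m+\delta\le\alpha_1<\rho\,,\\
 \alpha_0'\ge h(t,\alpha_0)+2\eta\,,\qquad\alpha_1'\le h(t,\alpha_1)-2\eta\,.
\end{gather*}
Let $\cT_I(t)$ be the closed set of those $z\in\cB$ such that $z\ge\alpha_1(t)$ on $B_i$ for $i\in I$, and $z\le\alpha_0(t)$ on $B_i$ for $i\notin I$.

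{\em Step 3: invariance.} Let $K$ bound $|h_r|$ for $|r|\le\rho$. We fix $T$ so small that $2\rho\,C_2T\,e^{2KT}<\eta$. Let $y$ be a solution of \eqref{eq:main} with values in $\cB$ on $[jT,(j+1)T]$, where $|g-h|\le\eta$ on this time interval. We claim that
\begin{equation}\label{eq:invariance}
 y(jT)\in\cT_I(jT)\quad\Longrightarrow\quad y((j+1)T)\in\cT_I((j+1)T)\,.
\end{equation}
The function $w=\alpha_1-y$ solves $w_t=L_tw+aw+f$, with $|a|\le K$ and
\[
 f=\alpha_1'-h(t,\alpha_1)+h(t,y)-g(t,x,y)\le-\eta\,.
\]
If $i\in I$, then $w^+(jT)$ vanishes on $B_i$ and is at most $2\rho$. By variation of constants, \eqref{eq:sandwich} and \eqref{eq:leak},
\[
 w((j+1)T)\le2\rho\,C_2T^2e^{KT}-\eta\,T\,e^{-KT}<0\qquad\text{on }B_i\,.
\]
For $i\notin I$ we argue with $y-\alpha_0$. This proves \eqref{eq:invariance}.

{\em Step 4: conclusion.} Take functions $\chi_i\in C_c^\infty(D)$ with values in $[0,1]$, disjoint supports, and $\chi_i=1$ on $B_i$. Put $z_I=-\rho+2\rho\sum_{i\in I}\chi_i$. Then $z_I\in\cT_I(t)$ for all $t$, and there is $\ep_2>0$ such that every $z\in\cB$ with $\|z-z_I\|\le\ep_2$ belongs to $\cT_I(0)$. So $\cT_I(0)$ has nonempty interior, and (i) follows from \eqref{eq:invariance}.

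Along a subsequence common to all $I$, the solutions $y_h(\cdot,-jT,z_I)$ converge as $j\to\infty$ to bounded solutions $y_I$. They increase with $I$, and $y_I(jT)\in\cT_I(jT)$ for all $j\in\mathbb Z$. If $i\in I\setminus I'$, then $y_I(jT)\ge y_{I'}(jT)+2\delta$ on $B_i$. Hence $y_I\not\le y_{I'}$, and \eqref{eq:dependence} gives $\|y_I(t)-y_{I'}(t)\|\ge2\delta e^{-KT}$ for all $t$. This proves (ii).

Finally, let $\kappa$ be supported in $[-\ep_3,0]$. Since $|z_I|\le\rho$, the reaction $g^I$ is coercive with the same $\rho$ as $h$. So is $g$ if $\|g-g^I\|_\infty$ is small, and we also take this distance to be at most $\eta$. If $y$ is a bounded solution of \eqref{eq:main}, then $w=y-z_I$ solves $w_t=L_tw-\kappa w+f$, where
\[
 f=L_tz_I+h(t,y)+(g-g^I)(t,x,y)
\]
is bounded by a constant $C_3$ independent of $\kappa$ and $I$. Therefore
\[
 \|w(0)\|\le2\rho\,\exp\Big(-\int_\R\kappa\Big)+C_3\,\ep_3\le\ep_2
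\]
if $\ep_3$ is small and $\int_\R\kappa$ is large. Thus $y(0)\in\cT_I(0)$. Since $g^I=h$ for $t\ge0$, (iii) follows from \eqref{eq:invariance}.
\end{proof}

Combining the results for the two kinds of habitat, we obtain the characterization announced in the introduction.

\begin{corollary}
Let $h$ be any bistable reaction, for instance $h(t,r)=r-r^3$. The following assertions are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $D$ is convex.
\item For every drift, and every $g$ satisfying {\rm\textbf{h1}-\textbf{h2}} with $g_\pm=h$, equation \eqref{eq:main} is in one of \textsc{Cases A}, \textsc{B} and \textsc{C}.
\item For every drift, the threshold $\cM(0)$ of $y_t=L_ty+h(t,y)$ has empty interior.
\item The size of the totally ordered families of pairwise uniformly separated bounded solutions of $y_t=L_ty+h(t,y)$ has a bound independent of the drift.
\end{enumerate}
When they hold, the optimal bound in {\rm(d)} is three.
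\end{corollary}
\begin{proof}
If $D$ is convex, Theorems~\ref{th:threshold} and~\ref{th:main} give (b), (c) and (d), and the equation for $h$ is in \textsc{Case A}. Otherwise, Theorem~\ref{th:nonconvex}(iii) and (i) with $N=2$ and $I=\{1\}$ contradict (b) and (c). And Theorem~\ref{th:nonconvex}(ii) provides ordered families of $N+1$ solutions for every $N$, which contradicts (d).
\end{proof}

\end{document}
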